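\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ee}{\mathbb{E}}

\begin{document}

\title[Band-limited mimicry of the sine process]{A short proof of the band-limited mimicry theorem for the sine process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagarias and Rodgers asked when a point process on the lattice $a\ZZ$ can reproduce all correlations of the sine process against test functions of bandwidth $B$. They proved that this is possible for $B\le\frac{1-a}{a}$, and impossible in two parts of the complementary region. We give a short proof of their theorem in which a single positivity argument excludes every $B>\frac{1-a}{a}$. The proof therefore also settles the cases that they left open. Their results for the Poisson process and for general point processes are recovered in a few lines each.
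\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective}

When can the sine process be told apart from every point process on a given lattice, using only band-limited statistics? The main theorem of Lagarias and Rodgers \cite{LaRo21} answers this question for a large range of lattice spacings and bandwidths. Most of the work lies in its nonexistence statements. Our aim is to replace that work by one short argument, which has no case division and turns out to give the exact range.

\subsection{Background and conventions for point processes}

A \textbf{point process} $u=(u_j)$ is a random locally finite collection of points of $\RR$, with repetition allowed; see \cite{HoKrPeVi09} for background. As in \cite{LaRo21}, we call $u$ a \textbf{u.l.m.\ point process} (for \emph{uniform local moments}) if, for each $n\ge1$, the number of points in $[L,L+1]$ has $n$-th moment bounded uniformly in $L\in\RR$.

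The \textbf{$n$-level correlation measure} $\rho_n$ is the nonnegative measure on $\RR^n$ given by
\begin{equation}\label{eq:corr}
\int_{\RR^n}\eta\,d\rho_n=\Ee\sum_{\substack{j_1,\dots,j_n\\ \mathrm{distinct}}}\eta(u_{j_1},\dots,u_{j_n})
\end{equation}
for Borel functions $\eta\ge0$. For a u.l.m.\ process, H\"older's inequality bounds $\rho_n$ uniformly on unit cubes. Schwartz functions are then integrable, and \eqref{eq:corr} holds for them by linearity. If $u$ is \textbf{supported on $a\ZZ$}, meaning that all its points lie there, then $\rho_n$ is supported on $(a\ZZ)^n$.

The \textbf{Poisson process} of intensity $\lambda>0$ has $d\rho_n=\lambda^n\,d^nx$. The \textbf{sine process} has
\[
d\rho_n=\det_{n\times n}[S(x_i-x_j)]\,d^nx,\qquad S(x)=\frac{\sin\pi x}{\pi x},\quad S(0)=1.
\]

\subsection{Statement of the problem}

Throughout, $a$ and $B$ are positive. We write $e(y)=e^{2\pi iy}$ and $\hat\eta(\xi)=\int_{\RR^n}\eta(x)e(-x\cdot\xi)\,d^nx$. A function $\eta$ on $\RR^n$ \textbf{has bandwidth $B$} if it is a Schwartz function and $\hat\eta$ is supported in $[-B,B]^n$. By continuity, $\hat\eta$ then vanishes on the boundary of this cube as well.

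\begin{dfn}[{\cite[Definition 1.3]{LaRo21}}]
Let $u,u'$ be u.l.m.\ point processes with correlation measures $\rho_n,\rho_n'$. Then $u'$ \textbf{mimics $u$ at bandwidth $B$} if $\int\eta\,d\rho_n'=\int\eta\,d\rho_n$ for every $n\ge1$ and every $\eta$ on $\RR^n$ of bandwidth $B$.
\end{dfn}

Given $u$, the problem is to find the pairs $(a,B)$ for which such a $u'$ can be supported on $a\ZZ$.

All our test functions are built from one cutoff. For each $\delta>0$ fix a function $\phi_\delta$ on $\RR$ of bandwidth $\delta$ with
\begin{equation}\label{eq:cutoff}
\phi_\delta\ge0,\qquad \phi_\delta(0)>0,\qquad \int_\RR\phi_\delta(x)\,dx=1.
\end{equation}
One can take a multiple of $|h|^2$, where $\hat h\ge0$ is smooth, nonzero and supported in $[-\delta/2,\delta/2]$.

\subsection{Main results: general processes}

We include the two general theorems of \cite{LaRo21}, since their proofs take only a few lines. (Theorem and section numbers refer to the arXiv version of that paper.)

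\begin{thm}[{\cite[Theorems 1.4 and 1.5]{LaRo21}}]\label{thm:general}
Let $u,u'$ be u.l.m.\ point processes, and suppose that $u'$ is supported on $a\ZZ$ and mimics $u$ at bandwidth $B$.
\begin{enumerate}
\item[(i)] If $B>\frac1{2a}$, then the correlation measures of $u$ determine those of $u'$.
\item[(ii)] If the correlation measures of $u$ are invariant under translations of $\RR$, and $u$ is not almost surely empty, then $B\le\frac1a$.
\end{enumerate}
\end{thm}

\subsection{Main results: Poisson process and sine process}

The bound in (ii) is attained by the Poisson process.

\begin{thm}[Poisson process mimicry, {\cite[Theorem 1.6]{LaRo21}}]\label{thm:poisson}
A Poisson process of any intensity is mimicked at bandwidth $B$ by some u.l.m.\ point process supported on $a\ZZ$ if and only if $B\le\frac1a$.
\end{thm}

Our main concern is the sine process.

\begin{thm}[Sine process mimicry]\label{thm:sine}
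The sine process is mimicked at bandwidth $B$ by some u.l.m.\ point process supported on $a\ZZ$ if and only if
\[
B\le\frac{1-a}{a}.
\]
\end{thm}

This contains the three assertions of \cite[Theorem 1.8]{LaRo21}, which are:
\begin{enumerate}
\item[(i)] mimicry for $a\le1$ and $B\le\frac{1-a}{a}$;
\item[(ii)] no mimicry for $a\le\frac12$ and $B>\frac{1-a}{a}$;
\item[(iii)] no mimicry for $a>\frac12$ and $B\ge\frac1{2a}$.
\end{enumerate}
For (iii), observe that $\frac1{2a}>\frac{1-a}{a}$ exactly when $a>\frac12$. Theorem \ref{thm:sine} also rules out mimicry for $a>\frac12$ and $\frac{1-a}{a}<B<\frac1{2a}$. This is the white region of \cite[Figure 1]{LaRo21}, posed as an open problem in \cite[Section 5]{LaRo21}. In particular, for $a\ge1$ there is no mimicry at any positive bandwidth.

\subsection{Earlier work and the Alternative Hypothesis}

The problem comes from the Alternative Hypothesis on the spacing of zeros of the Riemann zeta function. Lagarias and Rodgers \cite{LaRo20} used mimicry at $(a,B)=(\frac12,1)$ to show that the known band-limited correlations of the zeros do not refute this hypothesis. Tao \cite{Ta19} independently gave a counterpart for unitary matrices.

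The only earlier proofs of (ii) and (iii) that we know are those of \cite{LaRo21}. There (ii) is proved by reconstructing the pair correlation of a hypothetical lattice process. The proof of (iii) is separate. It extends mimicry beyond the Schwartz class, computes the limits of four moments of a two-site count with the help of computer algebra, and then contradicts one moment inequality for $a\le1$ and another for $a>1$.

We need none of these steps. We show instead that, under mimicry, a real function of bandwidth $B$ that is nonnegative on $a\ZZ$ has a Fourier transform that is positive definite on $[-1,1]$. For $B>\frac{1-a}{a}$ we then write down a function for which this fails.

The tools are classical. One is that a Hermitian kernel is positive semidefinite when the coefficients of its Fredholm determinant \cite{Fr03} are nonnegative; see Homa et al.\ \cite{Ho22} for a recent account in the trace class setting. The link between these coefficients and determinantal processes is standard \cite{Ma75,So00}. The other tool is Fej\'er's extremal polynomial \cite{Fe16}. What is new here is the way they are combined in Section \ref{subsec:no}. The existence halves of Theorems \ref{thm:poisson} and \ref{thm:sine} are proved by the method of \cite{LaRo20,LaRo21}, which we only condense. We quote two textbook theorems, and prove both in Appendix \ref{sec:app}. No result of \cite{LaRo20,LaRo21} is assumed.

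\section{The Nyquist bandwidth}

Above the Nyquist bandwidth $\frac1{2a}$, a test function can isolate a single lattice site. This is the idea of \cite[Section 2]{LaRo21}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Put $\delta=B-\frac1{2a}$. The function $s(x)=S(x/a)\phi_\delta(x)/\phi_\delta(0)$ has bandwidth $B$, equals $1$ at $0$, and vanishes on the rest of $a\ZZ$. Hence for $k\in(a\ZZ)^n$,
\[
\rho_n'(\{k\})=\int_{\RR^n}\prod_{i=1}^n s(x_i-k_i)\,d\rho_n'(x)=\int_{\RR^n}\prod_{i=1}^n s(x_i-k_i)\,d\rho_n(x).
\]

(ii) The hypotheses give $d\rho_1=\lambda\,dx$ with $\lambda>0$. If $B>\frac1a$, put $\delta=\min(\frac1a,B-\frac1a)$. Then $f(x)=\phi_\delta(x)\big(1-\cos(2\pi x/a)\big)$ has bandwidth $B$, vanishes on $a\ZZ$, and has integral $1$. So $\int f\,d\rho_1'=0$ while $\int f\,d\rho_1=\lambda$, a contradiction.
\end{proof}

\section{Mimicry of the Poisson process}

Both existence results rest on the following identity.

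\begin{lem}\label{lem:sum}
If $\eta$ has bandwidth $B$, and $y\in\RR^n$ satisfies $|y_i|\le\frac1a-B$ for all $i$, then
\[
a^n\sum_{x\in(a\ZZ)^n}\eta(x)e(-x\cdot y)=\int_{\RR^n}\eta(x)e(-x\cdot y)\,d^nx.
\]
\end{lem}

\begin{proof}
By Poisson summation the left side is $\sum_{m\in\ZZ^n}\hat\eta(y+m/a)$. If $m\neq0$, some coordinate of $y+m/a$ has absolute value at least $B$. So only the term $\hat\eta(y)$ remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Necessity follows from Theorem \ref{thm:general}(ii). For sufficiency, let $\lambda$ be the intensity, and place at each site of $a\ZZ$ an independent Poisson number of points with mean $a\lambda$. This process is u.l.m. The $m$-th factorial moment of each count is $(a\lambda)^m$, so $\rho_n'$ gives mass $(a\lambda)^n$ to every point of $(a\ZZ)^n$. Now apply Lemma \ref{lem:sum} with $y=0$.
\end{proof}

\section{Mimicry of the sine process}

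\subsection{The sine determinant}

Let $E=[-\frac12,\frac12]$, so that $S(x)=\int_Ee(x\xi)\,d\xi$. For $\xi\in E^n$ and a permutation $\sigma$, write $\xi_\sigma=(\xi_{\sigma(1)},\dots,\xi_{\sigma(n)})$. Then
\[
\prod_{i=1}^nS(x_{\sigma^{-1}(i)}-x_i)=\int_{E^n}e\big(-x\cdot(\xi-\xi_\sigma)\big)\,d^n\xi.
\]
Summing with signs gives the expansion, also used in \cite{LaRo20,LaRo21},
\begin{equation}\label{eq:det}
\det_{n\times n}[S(x_i-x_j)]=\sum_{\sigma}\operatorname{sgn}(\sigma)\int_{E^n}e\big(-x\cdot(\xi-\xi_\sigma)\big)\,d^n\xi.
\end{equation}

\subsection{Mimicry for $B\le\frac{1-a}{a}$}

We use the standard existence theorem for discrete determinantal processes.

\begin{thm}[Macchi \cite{Ma75}, Soshnikov \cite{So00}]\label{thm:dpp}
Let $K$ be a Hermitian matrix indexed by a countable set $\Lambda$, whose finite principal submatrices $K_F$ satisfy $0\le K_F\le I$. Then there is a random subset $X\subset\Lambda$ with $\mathbb{P}(F\subset X)=\det K_F$ for every finite $F\subset\Lambda$.
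\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:sine}, existence]
Let $B\le\frac1a-1$, so that $a<1$. Put $K(x,y)=aS(x-y)$ for $x,y\in a\ZZ$. For a finitely supported vector $(b_y)$,
\[
\sum_{x,y}\overline{b_x}\,b_yK(x,y)=a\int_E\Big|\sum_yb_ye(-y\xi)\Big|^2d\xi.
\]
This is nonnegative, and it becomes $\sum|b_y|^2$ when $E$ is enlarged to $[-\frac1{2a},\frac1{2a}]$. So Theorem \ref{thm:dpp} gives a random subset of $a\ZZ$, the \textbf{discrete sine process}. It is u.l.m.\ because each site holds at most one point. Its correlation measures are
\[
\rho_n'(\{x\})=a^n\det_{n\times n}[S(x_i-x_j)],\qquad x\in(a\ZZ)^n,
\]
both sides being zero when two coordinates coincide.

Let $\eta$ have bandwidth $B$. For $\xi\in E^n$, the coordinates of $y=\xi-\xi_\sigma$ have absolute value at most $1\le\frac1a-B$, so Lemma \ref{lem:sum} applies. Integrate that identity over $\xi\in E^n$ and sum over $\sigma$ with signs. By \eqref{eq:det} the result is
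\[
\int_{\RR^n}\eta\,d\rho_n'=\int_{\RR^n}\eta(x)\det_{n\times n}[S(x_i-x_j)]\,d^nx.\qedhere
\]
\end{proof}

\subsection{No mimicry for $B>\frac{1-a}{a}$}\label{subsec:no}

In step 1 we derive from mimicry an inequality $\int f|g|^2\ge0$ for functions of one variable. In step 2 we recall Fej\'er's polynomial. In step 3 we share the factors of this polynomial between $f$ and $g$ so that the inequality fails.

\medskip
\noindent\textit{\textbf{Step 1:}} We need one property of Fredholm determinants.

\begin{thm}[Fredholm \cite{Fr03}]\label{thm:fredholm}
Let $T$ be the integral operator on $L^2(E)$ with a continuous kernel $\kappa$, and put
\[
D(t)=1+\sum_{n\ge1}d_nt^n,\qquad d_n=\frac1{n!}\int_{E^n}\det_{n\times n}[\kappa(\xi_i,\xi_j)]\,d^n\xi.
\]
The series converges for all $t\in\CC$, and $D(-1/\mu)=0$ for each nonzero eigenvalue $\mu$ of $T$.
\end{thm}

\begin{lem}\label{lem:positive}
Suppose that a point process supported on $a\ZZ$ mimics the sine process at bandwidth $B$. Let $f:\RR\to\RR$ have bandwidth $B$ and satisfy $f\ge0$ on $a\ZZ$. Then
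\[
\int_\RR f(x)|g(x)|^2\,dx\ge0
\]
for every finite sum $g(x)=\sum_jb_je(\xi_jx)$ with $b_j\in\CC$ and $\xi_j\in E$.
\end{lem}

\begin{proof}
Take $\kappa(\xi,\zeta)=\hat f(\xi-\zeta)$ in Theorem \ref{thm:fredholm}. This kernel is continuous and Hermitian, so $T$ is compact and self-adjoint.

The function $f(x_1)\cdots f(x_n)$ has bandwidth $B$ and is nonnegative on $(a\ZZ)^n$. By mimicry and \eqref{eq:det},
\begin{align*}
0&\le\int_{\RR^n}f(x_1)\cdots f(x_n)\det_{n\times n}[S(x_i-x_j)]\,d^nx\\
&=\sum_\sigma\operatorname{sgn}(\sigma)\int_{E^n}\prod_{i=1}^n\hat f(\xi_i-\xi_{\sigma(i)})\,d^n\xi\;=\;n!\,d_n.
\end{align*}
Hence $D(t)\ge1$ for all $t>0$, and $T$ has no negative eigenvalue. By the spectral theorem, $\langle T\psi,\psi\rangle\ge0$ for all $\psi\in L^2(E)$. Take $\psi=\sum_jb_j\mathbf{1}_{I_j}/|I_j|$, and let each interval $I_j\subset E$ shrink to $\xi_j$. Since $\hat f$ is continuous, we obtain
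\[
0\le\sum_{i,j}\overline{b_i}\,b_j\hat f(\xi_i-\xi_j)=\int_\RR f(x)|g(x)|^2\,dx.\qedhere
\]
\end{proof}

\medskip
\noindent\textit{\textbf{Step 2:}} For an integer $M\ge2$, let
\[
W(\theta)=\cos\frac\pi M-\cos\theta.
\]
An odd multiple of $\pi/M$ lies at distance at least $\pi/M$ from $2\pi\ZZ$, so
\begin{equation}\label{eq:W}
W\ge0\quad\text{at every odd multiple of }\pi/M.
\end{equation}

\begin{lem}[Fej\'er's polynomial]\label{lem:fejer}
There is a polynomial $P$ of degree $M-1$ with
\[
\frac1{2\pi}\int_0^{2\pi}W(\theta)\,|P(e^{i\theta})|^2\,d\theta<0.
\]
\end{lem}

\begin{proof}
Let $c_j=\sin\frac{\pi j}{M+1}$ and $P(w)=\sum_{j=1}^Mc_jw^{j-1}$. We have $c_0=c_{M+1}=0$ and $c_{j-1}+c_{j+1}=2c_j\cos\frac\pi{M+1}$. So the left side equals
\[
\sum_{j=1}^Mc_j\Big(c_j\cos\frac\pi M-\frac{c_{j-1}+c_{j+1}}2\Big)=\Big(\cos\frac\pi M-\cos\frac\pi{M+1}\Big)\sum_{j=1}^Mc_j^2<0.\qedhere
\]
\end{proof}

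\medskip
\noindent\textit{\textbf{Step 3:}} We rescale so that the points in \eqref{eq:W} become the lattice $a\ZZ$. The frequencies of $P$ then span an interval of length about $\frac1a$. The function $g$ can take up length $1$ of this, which leaves about $\frac1a-1$ for $f$.

\begin{proof}[Proof of Theorem \ref{thm:sine}, nonexistence]
Let $B>B_0:=\max(0,\frac1a-1)$. Choose $M\ge2$ so large that $\delta=\frac1{aM}$ satisfies $B_0+2\delta\le B$. Factor the polynomial of Lemma \ref{lem:fejer} over $\CC$ as $P=QR$, where
\[
\deg R=r=\min\big(M-1,\lfloor1/\delta\rfloor\big),\qquad \deg Q=q=M-1-r.
\]
Then $r\delta\le1$. Also $q\delta\le B_0$, because $q>0$ forces $(r+1)\delta>1$, and then $q\delta=\frac1a-(r+1)\delta<\frac1a-1$.

With $\theta=\theta(x)=2\pi\delta x-\pi/M$ and $\phi_\delta$ as in \eqref{eq:cutoff}, define
\[
f(x)=\phi_\delta(x)\,W(\theta)\,|Q(e^{i\theta})|^2,\qquad g(x)=e(-x/2)\,R(e^{i\theta}).
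\]
These functions satisfy the conditions on $f$ and $g$ in Lemma \ref{lem:positive}:
\begin{itemize}
\item $W(\theta)|Q(e^{i\theta})|^2$ is a real trigonometric polynomial in $\theta$ of degree at most $q+1$. So $f$ is real and has bandwidth $(q+2)\delta\le B$.
\item $\theta(ak)=(2k-1)\pi/M$ for $k\in\ZZ$. So $f\ge0$ on $a\ZZ$ by \eqref{eq:W}.
\item The frequencies of $g$ are among $-\frac12+j\delta$, $0\le j\le r$, and these lie in $E$.
\end{itemize}

Since $\phi_\delta$ has bandwidth $\delta$ and integral $1$, the integral $\int_\RR\phi_\delta(x)e^{ij\theta(x)}\,dx$ is $1$ for $j=0$ and $0$ for every other integer $j$. Integration against $\phi_\delta$ thus extracts the constant term of any trigonometric polynomial in $\theta$. Therefore
\[
\int_\RR f|g|^2\,dx=\int_\RR\phi_\delta(x)\,W(\theta)\,|P(e^{i\theta})|^2\,dx=\frac1{2\pi}\int_0^{2\pi}W(\theta)\,|P(e^{i\theta})|^2\,d\theta<0.
\]
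By Lemma \ref{lem:positive}, no point process supported on $a\ZZ$ mimics the sine process at bandwidth $B$.
\end{proof}

\begin{remark}
The proof uses only that the measures $\rho_n'$ are nonnegative and supported on $(a\ZZ)^n$. So for $B>\frac{1-a}{a}$ there is a level $n$ at which no nonnegative tempered measure on $(a\ZZ)^n$ agrees with the sine determinant against all test functions of bandwidth $B$, whether or not that measure comes from a point process.
\end{remark}

\section{Further questions}

First, Lemma \ref{lem:positive} uses mimicry at all levels $n$, as the definition permits. The arguments of \cite{LaRo21}, in their smaller range, use only $n\le4$. For $a>\frac12$ and $\frac{1-a}{a}<B<\frac1{2a}$, what is the largest $N$ such that a process on $a\ZZ$ can agree with the sine process at bandwidth $B$ at all levels $n\le N$?

Second, \cite[Section 5]{LaRo21} asks about mimicry of the $\mathrm{Sine}_\beta$ processes. In Section \ref{subsec:no} the determinantal structure enters only through Lemma \ref{lem:positive}. Does that lemma have an analogue for $\beta\ne2$?

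\appendix
\section{Two classical results on determinants}\label{sec:app}

To keep the paper self-contained, we give the standard proofs of the two quoted theorems.

\subsection{Existence of discrete determinantal processes}

\begin{proof}[Proof of Theorem \ref{thm:dpp}]
For finite $F\subset\Lambda$ and $Z=\operatorname{diag}(z_x)_{x\in F}$, let $G_F=\det(I-K_F+ZK_F)$. If $I-K_F$ is invertible, then $L=K_F(I-K_F)^{-1}$ is positive semidefinite, and
\[
G_F=\det(I-K_F)\det(I+ZL)=\det(I-K_F)\sum_{A\subset F}\det L_A\prod_{x\in A}z_x
\]
has nonnegative coefficients. The coefficients are nonnegative in general, as one sees by replacing $K$ with $sK$ and letting $s\uparrow1$. Taking $Z=I$ shows that they sum to $1$, so they form a probability law on the subsets of $F$.

Setting $z_x=1$ turns $G_F$ into $G_{F\setminus\{x\}}$. The laws are therefore consistent, and Kolmogorov's extension theorem provides $X$. Finally, $\mathbb{P}(F\subset X)$ is the coefficient of $\prod_{x\in F}z_x$ in $G_F$, which is $\det K_F$.
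\end{proof}

\subsection{Zeros of the Fredholm determinant}

\begin{proof}[Proof of Theorem \ref{thm:fredholm}]
Let $T_0=T$, and for $n\ge1$ let $T_n$ be the integral operator with kernel
\[
\kappa_n(x,y)=\frac1{n!}\int_{E^n}\det\begin{pmatrix}\kappa(x,y)&[\kappa(x,\xi_j)]_j\\ [\kappa(\xi_i,y)]_i&[\kappa(\xi_i,\xi_j)]_{i,j}\end{pmatrix}d^n\xi.
\]
If $|\kappa|\le C$, Hadamard's inequality gives $|d_n|\le C^nn^{n/2}/n!$ and $|\kappa_n|\le C^{n+1}(n+1)^{(n+1)/2}/n!$. So for every $t$ the series $D(t)$ converges and $\|t^nT_n\|\to0$.

Expanding the determinant along its first column gives $T_n=d_nT-T_{n-1}T$. Suppose that $T\psi=\mu\psi$ with $\mu\ne0$ and $\psi\ne0$, and put $t=-1/\mu$. Then $t^nT_n\psi=\mu d_nt^n\psi+t^{n-1}T_{n-1}\psi$, and so
\[
t^nT_n\psi=\mu\,(1+d_1t+\dots+d_nt^n)\,\psi.
\]
Letting $n\to\infty$ gives $D(t)=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Fe16}
L. Fej\'er, \emph{\"Uber trigonometrische Polynome}, J. Reine Angew. Math. \textbf{146} (1916), 53--82.

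\bibitem{Fr03}
I. Fredholm, \emph{Sur une classe d'\'equations fonctionnelles}, Acta Math. \textbf{27} (1903), 365--390.

\bibitem{Ho22}
G. Homa, R. Balka, J. Z. Bern\'ad, M. K\'aroly and A. Csord\'as, \emph{Newton's identities and positivity of trace class integral operators}, arXiv:2207.06119.

\bibitem{HoKrPeVi09}
J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, University Lecture Series 51, Amer. Math. Soc., 2009.

\bibitem{LaRo20}
J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the Alternative Hypothesis}, Q. J. Math. \textbf{71} (2020), 257--280; arXiv:1905.12123.

\bibitem{LaRo21}
J. C. Lagarias and B. Rodgers, \emph{Band-limited mimicry of point processes by point processes supported on a lattice}, Ann. Appl. Probab. \textbf{31} (2021), 351--376; arXiv:1907.03391.

\bibitem{Ma75}
O. Macchi, \emph{The coincidence approach to stochastic point processes}, Adv. in Appl. Probab. \textbf{7} (1975), 83--122.

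\bibitem{So00}
A. Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys \textbf{55} (2000), 923--975.

\bibitem{Ta19}
T. Tao, \emph{The alternative hypothesis for unitary matrices}, blog post, \emph{What's new}, 2019.

\end{thebibliography}

\end{document}
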